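\documentclass[12pt]{amsart}
\usepackage{amssymb, a4wide, hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Aut}{\mathcal{A}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bs}{\backslash}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\HC}{\mathbf{H}}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\sprod}[2]{\left\langle#1,#2\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
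\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[On truncated periods for symplectic groups]{On truncated periods of Eisenstein series and residual representations of symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedberg, Ginzburg and Offen attached a residual representation of $\Sp_{m+2n}$ to a cuspidal representation of $\GL_{2n}$ with a linear period. They proved that its regularized $\Sp_{m+n}\times\Sp_n$-period is a non-zero invariant linear form, given by a closed orbit integral. We give a short proof. By truncating pseudo-Eisenstein series we obtain a closed formula for the truncated period of a cuspidal Eisenstein series, and the theorem is read off from its residue. The proof needs no local distinction results, no regularized periods of Eisenstein series and no induction on the rank.
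\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field with ring of adeles $\A$, and let $H\subseteq G$ be semisimple groups over $F$. An automorphic representation of $G(\A)$ is called $H$-distinguished if integration over $[H]=H(F)\bs H(\A)$ defines a non-zero linear form on it. Write $\Sp_k$ for the symplectic group of rank $k$. For the pairs $(\Sp_{a+b},\Sp_a\times\Sp_b)$ no cuspidal representation is distinguished \cite{AGR}. One is thus led to the residual spectrum, where the integral may diverge. This paper gives a short proof of the theorem of Friedberg, Ginzburg and Offen \cite{FGO} on such a divergent period. We first recall its setting.

Fix $n\ge1$ and an irreducible cuspidal automorphic representation $\pi$ of $\GL_{2n}(\A)$. Assume that $L(\pi,\frac12)\ne0$ and that $L(\pi,\wedge^2,s)$ has a pole at $s=1$. The residues at $t=\frac12$ of the Eisenstein series on $\Sp_{2n}$ induced from $\pi\abs{\det}^t$ form a representation $\E^0(\pi)$. Ginzburg, Rallis and Soudry showed that the period over $H_{n,n}=\Sp_n\times\Sp_n$ converges on $\E^0(\pi)$ and is non-zero \cite[Theorem 2]{GRS}.

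Now let $m\ge1$, $G=\Sp_{m+2n}$ and $H=\Sp_{m+n}\times\Sp_n$. Let $P''$ be the standard parabolic subgroup with Levi subgroup $\GL_m\times\Sp_{2n}$, and let $\jj:\Sp_{2n}\to G$ be the inclusion of the second factor. To a vector $\xi$ in the representation induced from $\mathbf{1}\otimes\E^0(\pi)$ one attaches the Eisenstein series $E_{P''}^G(\xi,s)$, induced from $\abs{\det}^s\otimes\E^0(\pi)$, and the integral
\begin{equation}\label{eq L}
\LL(\xi)=\int_{K_H}\int_{[H_{n,n}]}\xi(\jj(h)k)\,dh\,dk.
\end{equation}
Here $K_H$ is the standard maximal compact subgroup of $H(\A)$. Let $\Lambda^T$ be Zydor's mixed truncation operator for $(G,H)$ \cite{Zyd}. For an automorphic form $\phi$ the integral
\[
\P^T(\phi)=\int_{[H]}\Lambda^T\phi(h)\,dh
\]
is an exponential polynomial in $T$. Let $\P_0(\phi)$ be the polynomial attached to the exponent zero.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{FGO}}]\label{thm intro}\
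\begin{enumerate}
\item The series $E_{P''}^G(\xi,s)$ has at most a simple pole at $s=\frac{m+1}2$. Its residues $\E''(\xi)$ form a non-zero irreducible residual representation $\E^m(\pi)$ of $G(\A)$.
\item On $\E^m(\pi)$ the polynomial $\P_0$ is independent of $T$, and it is a non-zero $H(\A)$-invariant linear form. There is a constant $\upsilon>0$, depending only on the normalization of measures, such that
\[
\P_0(\E''(\xi))=\upsilon\,\LL(\xi).
\]
In particular, $\LL$ factors through $\E''$.
\end{enumerate}
\end{theorem}

In \cite[Theorem 9.7]{FGO} the second part is formulated with $\GL_1^m$ in place of $\GL_m$. Theorem \ref{thm main} below covers both versions.

The representation $\E^m(\pi)$ violates Zydor's regularity condition \cite[Lemma 9.3]{FGO}, so the general theory gives neither the constancy nor the invariance of $\P_0$. The proof in \cite{FGO} starts from three local vanishing results. These imply that various regularized periods of Eisenstein series are zero. Two inductions, for general linear and for symplectic groups, then show that many truncated periods on Levi subgroups are zero. What remains is a recursive formula, whose residue is computed by a third induction.

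We replace all of this by one direct computation. Consider the cuspidal Eisenstein series $E(\varphi,\lambda)$ induced from the representation $\mathbf{1}\otimes\pi$ of $M=\GL_1^m\times\GL_{2n}$. It has $\E^m(\pi)$ as its multi-residue at $\lambda_0=(m,\dots,1,\frac12)$. We prove the following relation of Maass--Selberg type (Theorem \ref{thm MS}):
\[
\P^T(E(\varphi,\lambda))=\sum_{w\in W(M)}\frac{e^{\sprod{w\lambda-\kappa_i\lambda_0}{T_i}}}{D(w\lambda-\kappa_i\lambda_0)}\,J_i(M(w,\lambda)\varphi),\qquad i=i(w).
\]
Here $\kappa_i$ is a permutation, $T_i$ is a projection of $T$, $D$ is the product of the simple coroots, and $J_i$ is a convergent integral of a linear period. Only the $m+1$ terms $w=\kappa_i$ have exponent zero at $\lambda_0$, and their contribution to the residue is found in a few lines.

To prove the formula we apply $\Lambda^T$ to pseudo-Eisenstein series, although these need no truncation. The gain is that every term in the definition of $\Lambda^T$ becomes absolutely integrable, so that we may unfold freely. For each $w$, all $H(F)$-orbits but one then contribute zero, by cuspidality or by the classical vanishing theorems for cusp forms on $\GL_{2n}$ \cite{AGR,JR}. From \cite{Zyd} we use only the rapid decay of $\Lambda^T\phi$, and we use no result of \cite{FGO}. The case $m=0$ reproves the theorem of Ginzburg, Rallis and Soudry.

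The ingredients have a long history. The residue method is due to Jacquet and Rallis \cite{JR}. For $m=0$ our formula is the analogue of \cite[(1.17)]{GRS}, where Arthur's truncation is used. Mixed truncation originates in \cite{JLR,LR}. Periods of pseudo-Eisenstein series are unfolded in those papers and in \cite{Off,GL,LO}, and our treatment of the orbits follows \cite{LR,LO}. Recovering a period of an Eisenstein series from periods of pseudo-Eisenstein series is also a known device, see \cite{JLR,LR} and \cite[\S6]{LWX}. The alternating sum in \S\ref{sec MS} is evaluated as in the proof of Langlands' inner product formula in \cite[\S4]{Art80}. Chaudouard and Chen \cite[\S6.3]{CC} recently derived an explicit truncated period from vanishing theorems for symmetric spaces, in a case where the subgroup is a form of a symplectic group. Finally, \S\ref{sec res} is a condensed form of the construction in \cite[\S\S4--5]{FGO}. The exponent in Lemma \ref{lem closed}, and the idea of approaching $\lambda_0$ from a preferred direction, also appear in \cite[\S9]{FGO}.

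Section \ref{sec not} fixes notation and Section \ref{sec res} constructs the residues. Section \ref{sec trunc} recalls the mixed truncation and proves the one estimate that we need. The orbits are analyzed in Section \ref{sec van}. The formula above is proved in Section \ref{sec MS}, and Theorem \ref{thm intro} is deduced in Section \ref{sec per}.

\section{Notation and preliminaries}\label{sec not}

\subsection{The groups}
From now on $m\ge0$ and $N=m+2n$. All algebraic subgroups are defined over $F$. We realize $G=\Sp_N$ as the isometry group of the standard antidiagonal alternating form $(\cdot,\cdot)$ on $F^{2N}$, with basis $v_1,\dots,v_{2N}$. Let $P_0$ be the upper triangular Borel subgroup, $M_0$ the diagonal torus and $K$ the standard maximal compact subgroup of $G(\A)$. The standard parabolic subgroup with Levi subgroup $\GL_{n_1}\times\dots\times\GL_{n_k}\times\Sp_r$ is denoted by $P_{(n_1,\dots,n_k;r)}$. The group $H=H_{m+n,n}$ is the centralizer of
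\[
\epsilon=\diag(I_{m+n},-I_{2n},I_{m+n}).
\]
Put $P_0^H=P_0\cap H$, $K_H=K\cap H(\A)$ and $\jj(g)=\diag(I_m,g,I_m)$.

For a parabolic subgroup $Q=L\ltimes V$ with $M_0\subseteq L$ we use the customary notation: the space $\aaa_Q$, the central subgroup $A_Q=\exp\aaa_Q$ of $L(\A)$, the height $\HC_Q:G(\A)\to\aaa_Q$, the modulus character $\delta_Q=e^{\sprod{2\rho_Q}{\HC_Q}}$, the simple roots $\Delta_Q$ and the fundamental weights $\hat\Delta_Q$. The subscript $0$ refers to $P_0$. The parabolic subgroups $Q'\supseteq Q$ correspond to the subsets $\Delta_Q^{Q'}$ of $\Delta_Q$. Let $\hat\tau_Q$ be the characteristic function of the set of $X\in\aaa_0$ with $\sprod{\varpi}{X}>0$ for all $\varpi\in\hat\Delta_Q$.

We fix a Haar measure on $H(\A)$. We give volume one to $K_H$, and to $[V]$ for every unipotent group $V$. The constant term of $\phi$ along a parabolic subgroup $Q$ is $C_Q\phi$. On $K$-finite vectors, $H(\A)$-invariance means invariance under $H(\A_f)$, $K_H$ and the archimedean Lie algebra of $H$.

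\subsection{Coordinates}\label{ss coord}
For $0\le i\le m$ let $Q_i=L_i\ltimes V_i=P_{(1^{(i)},2n,1^{(m-i)};0)}$, where $1^{(i)}$ stands for $i$ ones. Put $P=M\ltimes U=Q_m$. The determinants of the $m+1$ blocks of $L_i$, taken in order, identify $\aaa_{Q_i}^*$ and $\aaa_{Q_i}$ with $\R^{m+1}$. We use Lebesgue measure on $\aaa_{Q_i}$. For every $i$ the simple coroots of $Q_i$ are $e_1-e_2,\dots,e_m-e_{m+1},e_{m+1}$. They span a lattice of covolume one, and their product is the polynomial
\[
D(z)=(z_1-z_2)\cdots(z_m-z_{m+1})z_{m+1}.
\]

Let $W(M)$ be the set of Weyl elements $w$, of minimal length modulo the Weyl group of $M$, such that $wMw^{-1}=L_i$ for some $i=i(w)$. In our coordinates $W(M)$ is the set of all signed permutations of $\R^{m+1}$. We write $\lambda=(s_1,\dots,s_m,t)\in\aaa_{P,\C}^*$, and define $\lambda_0\in\aaa_P^*$ and $\kappa_i\in W(M)$ by
\[
\lambda_0=(m,\dots,1,\tfrac12),\qquad \kappa_i\lambda=(s_1,\dots,s_i,t,s_{i+1},\dots,s_m).
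\]
For $w\in W(M)$ and $i=i(w)$, define $Q^w\supseteq Q_i$ by $\Delta_{Q_i}^{Q^w}=\{\alpha\in\Delta_{Q_i}:w^{-1}\alpha>0\}$.

\subsection{Eisenstein series}
Let $\Aut_i$ be the space of cuspidal automorphic forms on $V_i(\A)L_i(F)\bs G(\A)$ that transform under $A_{Q_i}$ by $\delta_{Q_i}^{1/2}$. Let $I(\pi)\subseteq\Aut_m$ be the space induced from $\mathbf{1}\otimes\pi$. We put $\varphi_\lambda=e^{\sprod{\lambda}{\HC_0}}\varphi$, and write $I(\pi,\lambda)$ for the representation on $I(\pi)$ given by right translation of the functions $\varphi_\lambda$. The Eisenstein series and the intertwining operators are the meromorphic continuations of
\begin{gather*}
E_P^Q(g,\varphi,\lambda)=\sum_{\gamma\in P(F)\bs Q(F)}\varphi_\lambda(\gamma g),\\
(M(w,\lambda)\varphi)_{w\lambda}(g)=\int_{(V_i\cap wUw^{-1})(\A)\bs V_i(\A)}\varphi_\lambda(w^{-1}vg)\,dv,\qquad i=i(w).
\end{gather*}
We use the same notation for other parabolic subgroups, and abbreviate $E=E_P^G$. For fixed $\varphi$, the vectors $M(w,\lambda)\varphi$ lie in a finite-dimensional subspace of $\Aut_i$. For standard $Q$ we have \cite[II.1.7]{MW}
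\begin{equation}\label{eq ct}
C_QE(\varphi,\lambda)=\sum_{\substack{w\in W(M)\\ Q_{i(w)}\subseteq Q\subseteq Q^w}}E_{Q_{i(w)}}^Q(M(w,\lambda)\varphi,w\lambda).
\end{equation}
In the range of convergence, the term indexed by $w$ is the unfolded contribution of the Bruhat cell $P(F)w^{-1}Q(F)$.

\subsection{Cusp forms on $\GL_{2n}$}\label{ss gl}
We use three known facts.
\begin{enumerate}
\item[(A)] Let $Z\subseteq\GL_{2n}$ be $\Sp_n$, or $\SL_a\times\SL_b$ with $a+b=2n$ and $a\ne b$. Then $\int_{[Z]}\phi(zg)\,dz=0$ for every cusp form $\phi$ and every $g\in\GL_{2n}(\A)$ \cite{JR,AGR}. (For $ab=0$ this is the orthogonality of cusp forms to characters.)
\item[(B)] The integral of a cusp form, against any character, over the part of $[\GL_n\times\GL_n]$ where $\abs{\det}=1$ converges absolutely. Our hypotheses imply that $\pi$ is self-dual with trivial central character, and that for the trivial character this integral is non-zero on $\pi$ \cite{JS,FJ}.
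\item[(C)] Each $\pi_v$, being unitary and generic, is induced from essentially square-integrable representations with exponents in $(-\frac12,\frac12)$ \cite{Tad,Vog}.
\end{enumerate}

\section{Construction of residual representations}\label{sec res}

\subsection{Singularities of intertwining operators}
For $\mu=(s_1,\dots,s_m)$ and $\lambda=(\mu,t)$ put
\[
p(\mu)=(s_m-1)\prod_{j=1}^{m-1}(s_j-s_{j+1}-1),\qquad q(\lambda)=(t-\tfrac12)\,p(\mu),
\]
with $p=1$ if $m=0$.

\begin{lemma}\label{lem sing}
Let $\varphi\in I(\pi)$. For $w\in W(M)$ the function $q(\lambda)M(w,\lambda)\varphi$ is holomorphic at $\lambda_0$, and it vanishes there unless all coordinates of $w\lambda_0$ are negative. The functions $M(\kappa_i,\lambda)\varphi$ are themselves holomorphic at $\lambda_0$.
\end{lemma}

\begin{proof}
The positive coroots for $P$ are the linear forms
\[
s_j\pm s_k\ \ (j<k),\qquad s_j,\qquad s_j\pm t,\qquad t.
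\]
Each of them is at least $\frac12$ at $\lambda_0$. By the functional equations, $M(w,\lambda)$ is a product of rank one operators, one for each of these forms $x$ that $w$ makes negative. According to the type of $x$, the operator comes from $\GL_2$, $\SL_2$, $\GL_{2n+1}$ or $\Sp_{2n}$.

In the first three cases the operator is a product of local integrals, at a finite set $\Sigma$ of places, and of a scalar. The local integrals converge near $\lambda_0$; in the third case this uses (C). The scalar is $\zeta^\Sigma(x)/\zeta^\Sigma(x+1)$ in the first two cases, and its only pole in $\Re x>0$ is a simple one at $x=1$. In the third case it is $L^\Sigma(\pi,x)/L^\Sigma(\pi,x+1)$, which is holomorphic for $\Re x>0$. In the last case the poles in $\Re t>0$ are simple \cite[IV.1.11]{MW}.

Thus the poles through $\lambda_0$ are simple and come from distinct factors of $q$. If all factors occur, then $w$ makes $s_1-s_2,\dots,s_{m-1}-s_m$, $s_m$ and $t$ negative, so it changes all signs. For $w=\kappa_i$ only forms $s_j-t$ occur.
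\end{proof}

The singularities of $E(\varphi,\lambda)$ are those of its constant terms along the groups $Q_i$ \cite[I.4.10, IV.1.10]{MW}. By \eqref{eq ct} and the lemma, $q(\lambda)E(\varphi,\lambda)$ is holomorphic at $\lambda_0$. Let $\E(\varphi)$ be its value there. The map $\E$ is an intertwining map on $I(\pi,\lambda_0)$, and from now on $\E^m(\pi)$ denotes its image. We will see in \S\ref{ss final} that it is non-zero and agrees with the space in Theorem \ref{thm intro}.

\subsection{Square integrability}
The next argument is that of \cite[\S2.5]{GRSbook}.

\begin{proposition}\label{prop irr}
The representation $\E^m(\pi)$ is square-integrable, and it is zero or irreducible.
\end{proposition}

\begin{proof}
By Lemma \ref{lem sing}, all coordinates of its cuspidal exponents $w\lambda_0$ are negative. Langlands' criterion \cite[I.4.11]{MW} gives square-integrability. Hence $\E^m(\pi)$ is a semisimple quotient of $I(\pi,\lambda_0)$. By (C), each local component of $I(\pi,\lambda_0)$ is a standard module, and so has a unique maximal proper submodule.
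\end{proof}

\subsection{Two other realizations of $\E^m(\pi)$}
Let $m\ge1$, $P'=P_{(1^{(m)};2n)}$ and $P''=P_{(m;2n)}$. Let $I'(\pi)$ and $I''(\pi)$ be the spaces induced from $\mathbf{1}\otimes\E^0(\pi)$ on these two groups. The residues considered in \cite{FGO} are
\begin{align*}
\E'(\xi)&=\lim_{\mu\to(m,\dots,1)}p(\mu)E_{P'}^G(\xi,\mu), &&\xi\in I'(\pi),\\
\E''(\xi)&=\lim_{s\to\frac{m+1}2}(s-\tfrac{m+1}2)E_{P''}^G(\xi,s), &&\xi\in I''(\pi).
\end{align*}
We compare them by means of two maps. The first is
\[
\RR:I(\pi)\to I'(\pi),\qquad \RR\varphi=\lim_{t\to\frac12}(t-\tfrac12)E_P^{P'}(\varphi,(0,t)).
\]
It is surjective because induction is exact. The second is the map $\xi\mapsto\xi_\rho$ from $I''(\pi)$ to $I'(\pi)$, where $\rho=(\frac{m-1}2,\dots,\frac{1-m}2)\in\aaa_{P'}^*$.

\begin{lemma}\label{lem stages}
Both limits exist. For $\varphi\in I(\pi)$ and $\xi\in I''(\pi)$ we have
\[
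\E'(\RR\varphi)=\E(\varphi),\qquad \E'(\xi_\rho)=c_m\,\E''(\xi),
\]
where $c_m>0$ depends only on $F$ and $m$.
\end{lemma}

\begin{proof}
We have $E(\varphi,(\mu,t))=E_{P'}^G(E_P^{P'}(\varphi,(0,t)),\mu)$. For $\Re\mu$ deep in the positive chamber, the outer series converges uniformly for $t$ on a small circle around $\frac12$. Take the residue in $t$ and continue in $\mu$. This shows that $p(\mu)E_{P'}^G(\RR\varphi,\mu)$ is the restriction of $q(\lambda)E(\varphi,\lambda)$ to $t=\frac12$. It is therefore holomorphic at $(m,\dots,1)$, with value $\E(\varphi)$.

Next, for $g\in\GL_m(\A)\subseteq P''(\A)$ and $y\in\jj(\Sp_{2n}(\A))K$ we have
\[
E_{P'}^{P''}(gy,\xi_\rho,\mu)=E^{\GL_m}(g,\mu)\,\xi(gy),
\]
where $E^{\GL_m}$ is the spherical Borel Eisenstein series. The product of $E^{\GL_m}(g,\mu)$ with $\prod_{j<m}(s_j-s_{j+1}-1)$ is holomorphic along the line $\mu=\rho+(s,\dots,s)$, and it equals $c_m\abs{\det g}^s$ there, with $c_m>0$ \cite{Lan,MW89}. On this line $s_m-1=s-\frac{m+1}2$. Arguing as before, we find that $p(\mu)E_{P'}^G(\xi_\rho,\mu)$ restricts on this line to $c_m(s-\frac{m+1}2)E_{P''}^G(\xi,s)$.
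\end{proof}

\section{The mixed truncation operator}\label{sec trunc}

\subsection{Definition and continuity}\label{ss cont}
Let $\F$ be the set of parabolic subgroups of $G$ containing $P_0^H$. For $T\in\aaa_0$, a continuous function $\phi$ on $[G]$ and $h\in H(\A)$, put
\begin{equation}\label{eq trunc}
\Lambda^T\phi(h)=\sum_{Q\in\F}(-1)^{\dim\aaa_Q}\sum_{\delta\in(Q\cap H)(F)\bs H(F)}\hat\tau_Q(\HC_0(\delta h)-T)\,C_Q\phi(\delta h).
\end{equation}
For fixed $h$ only finitely many of the factors $\hat\tau_Q$ are non-zero \cite[Lemma 5.1]{Art78}. Since $H(\A)=P_0^H(\A)K_H$, we may replace $\HC_0$ by $\HC_Q$ in \eqref{eq trunc}.

We always take $T$ sufficiently positive. Then $\Lambda^T\phi$ is rapidly decreasing on $[H]$ for every smooth function $\phi$ of uniform moderate growth \cite[Theorem 3.9]{Zyd}. Let $\TT$ be the Fr\'echet space of smooth functions on $[G]$ of a fixed level whose derivatives are all $O(\norm{g}^r)$, with $r$ fixed. The linear forms $\phi\mapsto\Lambda^T\phi(h)$ are continuous on $\TT$. By the closed graph theorem $\Lambda^T:\TT\to L^1([H])$ is continuous, and hence so is $\P^T$.

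Locally in $\lambda$, the Eisenstein series is a meromorphic function with values in such a space $\TT$ \cite[Theorem 2.2]{Lap}. Therefore $\P^T(E(\varphi,\lambda))$ is meromorphic, and
\begin{equation}\label{eq commute}
\P^T(\E(\varphi))=\lim_{\lambda\to\lambda_0}q(\lambda)\P^T(E(\varphi,\lambda)).
\end{equation}

\subsection{A sum over all parabolic subgroups}\label{ss all}
The members of $\F$ are the stabilizers of flags of subspaces of the form
\[
\operatorname{span}(v_1,\dots,v_a)\oplus\operatorname{span}(v_{m+n+1},\dots,v_{m+n+b}),\qquad a\le m+n,\ b\le n.
\]
A parabolic subgroup $S$ contains $\epsilon$ if and only if each member of its isotropic flag is the sum of its intersections with the two eigenspaces of $\epsilon$. By Witt's theorem, the dimensions of these intersections determine such an $S$ up to $H(F)$-conjugacy. Thus $S=\delta^{-1}Q\delta$ for a unique $Q\in\F$ and a unique $\delta\in(Q\cap H)(F)\bs H(F)$. We put
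\[
\chi_S(h)=(-1)^{\dim\aaa_Q}\,\hat\tau_Q(\HC_Q(\delta h)-T).
\]
If $\epsilon\notin S$ we put $\chi_S=0$. Then \eqref{eq trunc} becomes a sum over all parabolic subgroups of $G$:
\begin{equation}\label{eq trunc all}
\Lambda^T\phi=\sum_S\chi_S\cdot C_S\phi.
\end{equation}
We have $\chi_{\delta^{-1}S\delta}(h)=\chi_S(\delta h)$ for $\delta\in H(F)$. Moreover, $\chi_S$ is left $Z(\A)$-invariant for every subgroup $Z\subseteq S\cap H$ that has no non-trivial rational characters.

\subsection{A convergence lemma}

\begin{lemma}\label{lem conv}
Let $\Phi\ge0$ be a rapidly decreasing continuous function on $[G]$. Then $\sum_S\abs{\chi_S}\,C_S\Phi$ is integrable over $[H]$.
\end{lemma}

\begin{proof}
Fix $Q=L\ltimes V\in\F$. We must show that
\begin{equation}\label{eq conv}
\int_{(Q\cap H)(F)\bs H(\A)}\hat\tau_Q(\HC_Q(h)-T)\,C_Q\Phi(h)\,dh<\infty.
\end{equation}
Let $B$ be any Borel subgroup with $M_0\subseteq B\subseteq Q$. There is a constant $c$ such that $\sprod{\rho_B}{\HC_B(\gamma g)}\le c(1+\log\norm{g})$ for all $\gamma\in G(F)$ and $g\in G(\A)$ \cite[\S5]{Art78}. Hence the rapid decay of $\Phi$ on a Siegel set gives, for every $r>0$,
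\[
\Phi(g)\ll_r e^{-r\sprod{\rho_B}{\HC_B(g)}}\qquad\text{for all } g\in G(\A).
\]

By reduction theory for $L\cap H$, the domain of \eqref{eq conv} is covered by the sets $\omega e^XK_H$. Here $\omega\subseteq P_0^H(\A)^1$ is compact and $X\in\aaa_0$ runs over a translate of the positive chamber of $L\cap H$. For these $X$ we have $\omega e^XK_H\subseteq V(\A)e^X\Omega$ with a fixed compact set $\Omega$. On the latter set $\HC_B=X+O(1)$ for every $B$ as above. Thus \eqref{eq conv} is at most a constant, depending on $r$, times
\[
\int_{\aaa_0}\hat\tau_Q(X-T)\exp\Big(c'\norm{X}-r\max_B\sprod{\rho_B}{X}\Big)\,dX,
\]
where $c'$ comes from the Haar measure and is independent of $r$.

Given $X$, choose $B$ so that $X$ is dominant for $B\cap L$. The set $\Delta_B^Q\cup\hat\Delta_Q$ is a basis of $\aaa_0^*$, and $\rho_B=\rho_{B\cap L}+\rho_Q$ has positive coefficients in it. If $\hat\tau_Q(X-T)=1$, all members of this basis are bounded below at $X$ in terms of $T$. So $\sprod{\rho_B}{X}\ge c''\norm{X}-O(1)$ with $c''>0$, and the integral converges for large $r$.
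\end{proof}

\section{Vanishing of orbit contributions}\label{sec van}
Fix $0\le i\le m$. We study the $H(F)$-orbits on $Q_i(F)\bs G(F)$.

\subsection{The relevant orbit}
Let $\sigma_i\in G(F)\cap K$ be the permutation matrix in the Siegel Levi subgroup that moves $v_{i+n+1},\dots,v_{i+2n}$, in order, to the end of the list $v_1,\dots,v_N$ and keeps the order of the other vectors. Thus $\sigma_m=e$. The group $R_i=\sigma_iQ_i\sigma_i^{-1}$ belongs to $\F$. On the $2n$-dimensional graded piece of its flag, $\epsilon$ has two eigenspaces of dimension $n$. On the $m$ one-dimensional pieces it acts trivially.

Put $H_i=\sigma_i^{-1}H\sigma_i$, so that $L_i\cap H_i=\GL_1^m\times\GL_n\times\GL_n$. Let $[L_i\cap H_i]^1$ be the part of $[L_i\cap H_i]$ on which $\HC_{Q_i}$ vanishes. The Iwasawa decomposition of $H(\A)$ along $R_i\cap H$, together with the measures already chosen, determines a measure on it. For $\xi\in\Aut_i$ set
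\[
J_i(\xi)=\int_{K_H}\int_{[L_i\cap H_i]^1}\delta_{Q_i\cap H_i}^{-1}(l)\,\xi(l\sigma_i^{-1}k)\,dl\,dk.
\]
This converges absolutely by (B).

\begin{lemma}\label{lem closed}
For $\xi\in\Aut_i$ and a measurable function $u$ on $\aaa_{Q_i}$ we have
\[
\int_{(R_i\cap H)(F)\bs H(\A)}u(\HC_{Q_i}(\sigma_i^{-1}h))\,\xi(\sigma_i^{-1}h)\,dh=J_i(\xi)\int_{\aaa_{Q_i}}u(X)\,e^{-\sprod{\kappa_i\lambda_0}{X}}\,dX.
\]
The left hand side converges absolutely if the integral on the right does.
\end{lemma}

\begin{proof}
By the Iwasawa decomposition it suffices to check that $2\rho_{Q_i\cap H_i}-\rho_{Q_i}=\kappa_i\lambda_0$ on $\aaa_{Q_i}$. The coordinates are as follows.
\[
\begin{array}{l|c|c|c}
\text{block}&2\rho_{Q_i\cap H_i}&\rho_{Q_i}&\text{difference}\\ \hline
j\text{th }\GL_1,\ j\le i&2(m+n+1-j)&m+2n+1-j&m+1-j\\
\GL_{2n}&m+n-i+1&m+n-i+\frac12&\frac12\\
j\text{th }\GL_1,\ j>i&2(m+1-j)&m+1-j&m+1-j
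\end{array}
\]
The entry $m+n-i+1$ is the average of the exponents $2(m-i)+n+1$ and $n+1$ of $\delta_{Q_i\cap H_i}$ on the two factors $\GL_n$.
\end{proof}

For $i=m$ the last two exponents agree, so $\delta_{P\cap H}$ is trivial on $[M\cap H]^1$. Writing $J=J_m$, we obtain
\begin{equation}\label{eq J}
J(\varphi)=\int_{K_H}\int_{[M\cap H]^1}\varphi(lk)\,dl\,dk,\qquad \lambda_0+\rho_P=2\rho_{P\cap H}.
\end{equation}

\subsection{The other orbits}

\begin{lemma}\label{lem van}
Let $\gamma\in G(F)$, and suppose that $S=\gamma^{-1}Q_i\gamma$ is not $H(F)$-conjugate to $R_i$. Then $S\cap H$ has a connected normal subgroup $Z$, with no non-trivial rational characters, such that
\[
\int_{[Z]}\xi(\gamma zg)\,dz=0\qquad\text{for all }\xi\in\Aut_i,\ g\in G(\A).
\]
\end{lemma}

\begin{proof}
Let $\theta$ be conjugation by $\epsilon$. The group $S$ contains a $\theta$-stable maximal split torus \cite[Lemma 2.4]{HW}. Write $S=L\ltimes V$, with $L$ containing this torus.

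Suppose first that $\theta L\ne L$. Then $L\cap\theta V$ is the unipotent radical of the proper parabolic subgroup $L\cap\theta S$ of $L$. The unipotent radical $(L\cap\theta V)(V\cap\theta S)$ of $S\cap\theta S$ is $\theta$-stable. Let $Z$ be its intersection with $H$. Since $S\cap H\subseteq S\cap\theta S$, the group $Z$ is normal in $S\cap H$. For $x\in\Lie(L\cap\theta V)$ we have $\theta x\in\Lie V$ and $x+\theta x\in\Lie Z$. Hence the image of $Z$ in $L=S/V$ is $L\cap\theta V$, and the integral vanishes by cuspidality.

Suppose now that $\theta L=L$. Then $S\cap\theta S=L\ltimes(V\cap\theta V)$, and so $S\cap H=(L\cap H)\ltimes(V\cap H)$. As an $L$-module,
\[
F^{2N}=Y\oplus Y'\oplus Y_0.
\]
Here $Y$ and $Y'$ are isotropic, irreducible and non-isomorphic of dimension $2n$, they are dual to each other, and $Y_0$ is a sum of lines. Accordingly $L=\GL(Y)\times\GL_1^m$. Since $\epsilon$ normalizes $L$, it preserves $Y_0$ and permutes $Y$ and $Y'$. Let $Z_0$ be the derived group of $\GL(Y)\cap H$, and put $Z=Z_0\ltimes(V\cap H)$. It suffices to show that $Z_0$ is one of the groups in (A).

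If $\epsilon Y=Y'$, then $\GL(Y)\cap H$ is the isometry group of the non-degenerate form $(y_1,\epsilon y_2)$ on $Y$. This form is alternating, because $(y_1,\epsilon y_2)=(\epsilon y_1,y_2)=-(y_2,\epsilon y_1)$. Hence $Z_0=\Sp_n$.

If $\epsilon Y=Y$, then $Z_0=\SL_a\times\SL_b$, where $a$ and $b$ are the dimensions of the eigenspaces of $\epsilon$ in $Y$. Assume that $a=b=n$. The $(-1)$-eigenspace of $\epsilon$ in $F^{2N}$ has dimension $2n$, so it lies in $Y\oplus Y'$, and $\epsilon$ is trivial on $Y_0$. Then $\epsilon\in S$, and it acts on the graded pieces of the flag of $S$ as it does for $R_i$. By \S\ref{ss all}, $S$ is $H(F)$-conjugate to $R_i$. This was excluded, so $a\ne b$.
\end{proof}

\section{Periods of truncated Eisenstein series}\label{sec MS}
Let $T_i$ be the projection of $\sigma_i^{-1}T$ to $\aaa_{Q_i}$. In every sum over $w\in W(M)$ we write $i$ for $i(w)$.

\begin{theorem}\label{thm MS}
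For $\varphi\in I(\pi)$ we have the identity of meromorphic functions
\begin{equation}\label{eq MS}
\P^T(E(\varphi,\lambda))=\sum_{w\in W(M)}\frac{e^{\sprod{w\lambda-\kappa_i\lambda_0}{T_i}}}{D(w\lambda-\kappa_i\lambda_0)}\,J_i(M(w,\lambda)\varphi).
\end{equation}
\end{theorem}

\begin{proof}
Fix $\lambda_1\in\aaa_P^*$ so deep in the positive chamber that $E(\varphi,\lambda)$ and all $M(w,\lambda)\varphi$ converge absolutely for $\Re\lambda=\lambda_1$, and that
\begin{equation}\label{eq sign}
\sprod{w\lambda_1-\kappa_i\lambda_0}{\alpha^\vee}\text{ is non-zero, with the sign of }w^{-1}\alpha,\qquad w\in W(M),\ \alpha\in\Delta_{Q_i}.
\end{equation}
All integrals in $\lambda$ are taken over $\Re\lambda=\lambda_1$. On this set $M(w,\lambda)\varphi$ is bounded. Differentiating termwise, we see that $E(\varphi,\lambda)$ lies in a fixed space $\TT$ and that each of its seminorms grows at most polynomially in $\lambda$.

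Let $\beta$ be a Paley--Wiener function on $\aaa_{P,\C}^*$. Put
\[
f=\int\beta(\lambda)\varphi_\lambda\,d\lambda,\qquad f_w=\int\beta(\lambda)(M(w,\lambda)\varphi)_{w\lambda}\,d\lambda,
\]
and
\[
\phi(g)=\int\beta(\lambda)E(g,\varphi,\lambda)\,d\lambda=\sum_{\gamma\in P(F)\bs G(F)}f(\gamma g),\qquad \Phi(g)=\sum_{\gamma\in P(F)\bs G(F)}\abs{f(\gamma g)}.
\]
The function $f$ is the product of the cusp form $\varphi$ and a smooth compactly supported function of $\HC_P$. Hence the majorant $\Phi$ is rapidly decreasing (\cite[II.1.10]{MW}, \cite[Lemma 2.3]{LO}). By \S\ref{ss cont},
\begin{equation}\label{eq first}
\P^T(\phi)=\int\beta(\lambda)\,\P^T(E(\varphi,\lambda))\,d\lambda.
\end{equation}
We now compute $\P^T(\phi)$ directly.

\emph{Expansion.} For standard $Q$, integrating \eqref{eq ct} against $\beta$ gives
\[
C_Q\phi(g)=\sum_{w:\ Q_i\subseteq Q\subseteq Q^w}\ \sum_{\gamma\in Q_i(F)\bs Q(F)}f_w(\gamma g).
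\]
The sum of the absolute values of these terms is at most $C_Q\Phi(g)$. Indeed, $f_w$ is the intertwining integral of $f$, and the same Bruhat cells can be unfolded with $\abs{f}$ in place of $f$.

Every parabolic subgroup is $S=\delta^{-1}Q\delta$ for a unique standard $Q$ and a unique $\delta\in Q(F)\bs G(F)$, and then $C_S\phi(h)=C_Q\phi(\delta h)$. So \eqref{eq trunc all} gives
\begin{equation}\label{eq expand}
\Lambda^T\phi(h)=\sum_{w\in W(M)}\ \sum_{\gamma\in Q_i(F)\bs G(F)}f_w(\gamma h)\sum_{Q_i\subseteq Q\subseteq Q^w}\chi_{\gamma^{-1}Q\gamma}(h).
\end{equation}
The sum of the absolute values of all terms is at most $\sum_S\abs{\chi_S}C_S\Phi$. By Lemma \ref{lem conv} this is integrable over $[H]$.

\emph{Unfolding.} We may therefore integrate \eqref{eq expand} one $H(F)$-orbit at a time. For a given $w$, the orbit of $\gamma$ contributes the absolutely convergent integral
\begin{equation}\label{eq orbit}
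\int_{(S\cap H)(F)\bs H(\A)}f_w(\gamma h)\sum_{Q_i\subseteq Q\subseteq Q^w}\chi_{\gamma^{-1}Q\gamma}(h)\,dh,\qquad S=\gamma^{-1}Q_i\gamma.
\end{equation}
Suppose that $S$ is not $H(F)$-conjugate to $R_i$, and let $Z$ be as in Lemma \ref{lem van}. Since $Z$ is normal in $S\cap H$ and $[Z]$ has finite volume, we may integrate over $[Z]$ first. The sum over $Q$ is left $Z(\A)$-invariant, and $\int_{[Z]}f_w(\gamma zh)\,dz=0$. Hence \eqref{eq orbit} vanishes. Only the orbit of $\gamma=\sigma_i^{-1}$ remains.

\emph{The remaining orbit.} For $\gamma=\sigma_i^{-1}$, all the groups $\gamma^{-1}Q\gamma$ contain $R_i$ and so belong to $\F$. The sum over $Q$ is thus $\psi_w(\HC_{Q_i}(\sigma_i^{-1}h)-T_i)$, where
\[
\psi_w=\sum_{Q_i\subseteq Q\subseteq Q^w}(-1)^{\dim\aaa_Q}\hat\tau_Q.
\]
Write $X=\sum_{\alpha\in\Delta_{Q_i}}x_\alpha\alpha^\vee$. The term of $\psi_w(X)$ indexed by $Q$ is the product of $-\mathbf{1}_{x_\alpha>0}$ over $\alpha\notin\Delta_{Q_i}^Q$. Summing over the subsets $\Delta_{Q_i}^Q$ of $\Delta_{Q_i}^{Q^w}$, we get
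\[
\psi_w(X)=\prod_{w^{-1}\alpha>0}\mathbf{1}_{x_\alpha\le0}\prod_{w^{-1}\alpha<0}(-\mathbf{1}_{x_\alpha>0}).
\]
Now $\int_{-\infty}^0e^{ax}\,dx=1/a$ if $\Re a>0$, and $-\int_0^\infty e^{ax}\,dx=1/a$ if $\Re a<0$. By \eqref{eq sign} it follows that, for $\Re\lambda=\lambda_1$,
\[
\int_{\aaa_{Q_i}}\psi_w(X-T_i)\,e^{\sprod{w\lambda-\kappa_i\lambda_0}{X}}\,dX=\frac{e^{\sprod{w\lambda-\kappa_i\lambda_0}{T_i}}}{D(w\lambda-\kappa_i\lambda_0)},
\]
with absolute convergence. Insert the definition of $f_w$ into \eqref{eq orbit}. Fubini's theorem and Lemma \ref{lem closed} give
\begin{equation}\label{eq second}
\P^T(\phi)=\int\beta(\lambda)\sum_{w\in W(M)}\frac{e^{\sprod{w\lambda-\kappa_i\lambda_0}{T_i}}}{D(w\lambda-\kappa_i\lambda_0)}\,J_i(M(w,\lambda)\varphi)\,d\lambda.
\end{equation}

On $\Re\lambda=\lambda_1$ both sides of \eqref{eq MS} are continuous and of polynomial growth. By \eqref{eq first} and \eqref{eq second} they have the same integral against every Paley--Wiener function. Hence they agree there, and then everywhere by meromorphic continuation.
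\end{proof}

\section{Periods of residual representations}\label{sec per}

\subsection{The zero exponent}

\begin{proposition}\label{prop zero}
For $m\ge0$ and $\varphi\in I(\pi)$ we have $\P_0(\E(\varphi))=J(\varphi)$. In particular, $\P_0(\E(\varphi))$ is independent of $T$.
\end{proposition}

\begin{proof}
Fix $0<y<1$ and put $z=(m,\dots,1,y)$. We compute the limit \eqref{eq commute} along the line $\lambda=\lambda_0+sz$. Since $D(wz)\ne0$ for all $w$, no denominator in \eqref{eq MS} vanishes identically on this line. By Lemma \ref{lem sing}, the product of $q(\lambda)$ with the term indexed by $w$ has the form
\[
a_w(s)\,e^{s\sprod{wz}{T_i}}\,e^{\sprod{w\lambda_0-\kappa_i\lambda_0}{T_i}},
\]
where $a_w$ is meromorphic near $s=0$ and independent of $T$. Its constant Laurent coefficient at $s=0$ is a polynomial in $T$ times $e^{\sprod{w\lambda_0-\kappa_i\lambda_0}{T_i}}$. The sum of these coefficients is $\P^T(\E(\varphi))$.

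The map $T\mapsto T_i$ is surjective, and the coordinates of $\lambda_0$ are positive and distinct. So the exponent is zero exactly when $w=\kappa_i$. In this case $M(\kappa_i,\lambda)\varphi$ is holomorphic at $\lambda_0$, while on our line
\[
q(\lambda)=s^{m+1}y,\qquad D(\kappa_i\lambda-\kappa_i\lambda_0)=s^{m+1}D(\kappa_iz).
\]
Hence $a_{\kappa_i}$ is holomorphic at $0$, and
\[
\P_0(\E(\varphi))=\sum_{i=0}^m\frac{y}{D(\kappa_iz)}\,J_i(M(\kappa_i,\lambda_0)\varphi).
\]
The left hand side does not depend on $y$, so we may let $y\to0$. For $i<m$ we have $\kappa_iz=(m,\dots,m+1-i,y,m-i,\dots,1)$, and $D(\kappa_iz)$ has a non-zero limit. For $i=m$ we have $\kappa_m=e$ and $y/D(z)\to1$. Only $J_m(\varphi)$ survives.
\end{proof}

\subsection{The case $m=0$}

\begin{corollary}[{\cite[Theorem 2]{GRS}}]\label{cor GRS}
Let $m=0$ and $\varphi\in I(\pi)$. Then $\E(\varphi)$ is integrable over $[H_{n,n}]$, and its integral is $J(\varphi)$.
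\end{corollary}

\begin{proof}
Here $P$ is the Siegel parabolic subgroup, and no other conjugate of $P$ lies in $\F$. By \eqref{eq ct}, only $G$ and $P$ contribute to $\Lambda^T\E(\varphi)$, and $C_P\E(\varphi)=\xi_{-\lambda_0}$ for some $\xi\in\Aut_0$. By Lemma \ref{lem closed}, the function $\E(\varphi)-\Lambda^T\E(\varphi)$ is integrable, with integral
\[
J(\xi)\int_{T_0}^\infty e^{-X}\,dX=J(\xi)e^{-T_0}.
\]
Thus $\E(\varphi)$ is integrable, and its integral is $\P^T(\E(\varphi))+J(\xi)e^{-T_0}$. Take the coefficient of the zero exponent and apply Proposition \ref{prop zero}.
\end{proof}

\subsection{The regularized period of the residue}\label{ss final}
The next lemma is the usual closed orbit argument (cf.\ \cite[Proposition 2]{JR}).

\begin{lemma}\label{lem nonzero}
The form $J$ is non-zero and $H(\A)$-invariant on $I(\pi,\lambda_0)$. For $m\ge1$, the form $\LL$ of \eqref{eq L} is non-zero on $I''(\pi)$.
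\end{lemma}

\begin{proof}
Put $\ell(h)=\int_{[M\cap H]^1}\varphi_{\lambda_0}(lh)\,dl$. By \eqref{eq J}, the function $\ell$ transforms on the left under $(P\cap H)(\A)$ by $\delta_{P\cap H}$. Hence $J(\varphi)=\int_{K_H}\ell(k)\,dk$ is invariant.

By (B) we can choose $\varphi$ with $\ell(e)\ne0$. Then $\ell|_{K_H}$ is a non-zero continuous function on the closed subset $(P(\A)\cap K_H)\bs K_H$ of the compact space $P(\A)\bs G(\A)$. Its complex conjugate can be approximated uniformly on this subset by $K$-finite functions $u$ on $P(\A)\bs G(\A)$. For such $u$ we have $u\varphi\in I(\pi)$, and $J(u\varphi)=\int_{K_H}u\,\ell$ is close to $\int_{K_H}\abs{\ell}^2>0$. So $J\ne0$.

In particular, by Corollary \ref{cor GRS}, the $H_{n,n}$-period is non-zero on $\E^0(\pi)$. The same approximation argument, with $P''$ in place of $P$ and the inner integral of \eqref{eq L} in place of $\ell$, shows that $\LL\ne0$ on $I''(\pi)$.
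\end{proof}

Formula \eqref{eq L} defines $\LL$ on $I'(\pi)$ as well as on $I''(\pi)$.

\begin{theorem}\label{thm main}
Let $m\ge1$. The maps $\E'$ and $\E''$ both have image $\E^m(\pi)$, which is a non-zero irreducible residual representation. On this space $\P_0$ is independent of $T$, and it is a non-zero $H(\A)$-invariant linear form. There are constants $\upsilon',\upsilon''>0$, depending only on the normalization of measures, such that
\[
\P_0(\E'(\xi))=\upsilon'\LL(\xi)\quad(\xi\in I'(\pi)),\qquad \P_0(\E''(\xi))=\upsilon''\LL(\xi)\quad(\xi\in I''(\pi)).
\]
In particular, $\LL$ factors through $\E'$ and through $\E''$.
\end{theorem}

\begin{proof}
The map $\E:I(\pi,\lambda_0)\to\E^m(\pi)$ is a surjective intertwining map. By Proposition \ref{prop zero} and Lemma \ref{lem nonzero}, $\P_0$ is independent of $T$, non-zero and invariant on $\E^m(\pi)$. In particular $\E^m(\pi)\ne0$, so by Proposition \ref{prop irr} it is an irreducible residual representation.

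Let $\varphi\in I(\pi)$ and $k\in K_H$. The function $\varphi^k=\varphi(\jj(\cdot)k)$ lies in the space $I(\pi)$ attached to $m=0$, and $\RR\varphi(\jj(\cdot)k)=\E(\varphi^k)$. Corollary \ref{cor GRS} gives
\[
\LL(\RR\varphi)=\int_{K_H}J(\varphi^k)\,dk.
\]
Expand the integrand by \eqref{eq J}. The integration over $K_{H_{n,n}}$ is absorbed by that over $K_H$. Also, $\varphi$ is left invariant under the factor $(F^*\bs\A^1)^m$ of $[M\cap H]^1$. Hence $J(\varphi)=\upsilon'\LL(\RR\varphi)$, where $\upsilon'>0$ is a ratio of Haar measures. By Lemma \ref{lem stages} and Proposition \ref{prop zero},
\[
\P_0(\E'(\RR\varphi))=\P_0(\E(\varphi))=J(\varphi)=\upsilon'\LL(\RR\varphi).
\]
Since $\RR$ is surjective, this proves the assertions about $\E'$.

Finally, let $\xi\in I''(\pi)$. The functions $\xi$ and $\xi_\rho$ agree on $\jj(\Sp_{2n}(\A))K$, so $\LL(\xi_\rho)=\LL(\xi)$. By Lemma \ref{lem stages} we have $\E''(\xi)=c_m^{-1}\E'(\xi_\rho)\in\E^m(\pi)$. This gives the second formula, with $\upsilon''=\upsilon'/c_m$. By Lemma \ref{lem nonzero}, the image of $\E''$ is then a non-zero subrepresentation of $\E^m(\pi)$, and hence all of it.
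\end{proof}

Together with Lemma \ref{lem stages}, this proves Theorem \ref{thm intro}.

\end{document}
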